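\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pt}{\partial_t}
\newcommand{\pnu}{\partial_\nu}
\newcommand{\one}{\mathbbm{1}_\omega}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ {\bf Step #1.}}

\title{A short proof of the local null controllability of a cubic
Ginzburg-Landau equation with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
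\maketitle

\begin{abstract}
Carre\~no, Mercado and Morales proved that the cubic Ginzburg-Landau equation with dynamic boundary conditions is locally null controllable from any interior open set. We give a short, self-contained proof of their theorem. Its only weighted estimate is a Carleman inequality for a real stationary operator, with no time variable and no spectral parameter. This inequality lets us invert the operator outside the control region. Iterating the inverses, we write a null-controlled trajectory of the linear system as a series. The cubic term is then handled by restarting the linear control on shrinking time intervals.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected open set whose boundary $\Gamma$ is of class $C^2$, and let $\omega\Subset\Omega$ be open and nonempty. For $a,b,c>0$ and $\alpha,\gamma\in\R$, we study the system
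\begin{align}\label{eq:GL}
\begin{cases}
\pt u-a(1+\alpha i)\Delta u+c(1+\gamma i)|u|^2u=\one h,&\text{in }\Omega\times(0,T),\\
\pt u_\Gamma+(1+\alpha i)(a\pnu u-b\Delta_\Gamma u_\Gamma)+c(1+\gamma i)|u_\Gamma|^2u_\Gamma=0,&\text{on }\Gamma\times(0,T),\\
u=u_\Gamma,&\text{on }\Gamma\times(0,T),\\
(u(0),u_\Gamma(0))=(u_0,u_{\Gamma,0}),&\text{in }\Omega\times\Gamma.
\end{cases}
\end{align}
The outward unit normal is $\nu$, and $\Delta_\Gamma$ is the Laplace-Beltrami operator. The complex-valued control $h$ appears only in the interior equation. The problem is to choose it so that both $u$ and $u_\Gamma$ vanish at time $T$, when the initial state is small.

\subsection{Previous results}
For static boundary conditions, null controllability of Ginzburg-Landau equations was obtained from parabolic Carleman estimates by Fu \cite{Fu} and by Rosier and Zhang \cite{RZ}. Xiao and Zhang \cite{XZ} recently treated the cubic Dirichlet problem with measurable control sets, starting from a spectral inequality of Lebeau-Robbiano type \cite{LR}.

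For dynamic boundary conditions, the basic work is that of Maniar, Meyries and Schnaubelt \cite{MMS} on the heat equation; see also the survey \cite{CM} and, for the Lebeau-Robbiano approach, \cite{MOZ}. Elliptic Carleman estimates with a Laplace-Beltrami term in the boundary condition were proved by Buffe \cite{Buffe}.

The local null controllability of \eqref{eq:GL} is due to Carre\~no, Mercado and Morales \cite{CMM}, and theirs is the only proof we know. It rests on a space-time Carleman estimate for the complex operator, with two large parameters and eighteen cross products. This is followed by an observability inequality, a control problem in spaces with singular time weights, and an inverse mapping theorem.

The proof below needs none of these four steps, and no spectral inequality. Its borrowed ideas are the following. The weight function, the splitting of the conjugated operator and the duality argument of Lemma \ref{lem:R} follow Fursikov and Imanuvilov \cite{FI}. The use of surface diffusion to absorb the tangential gradient comes from \cite{MMS}. Gevrey cut-offs and series of time derivatives were used for control by Jones \cite{Jones}, Littman and Taylor \cite{LT}, and in the flatness approach of Martin, Rosier and Rouchon \cite{MRR14,MRR16}, which treats intervals and cylinders. The nonlinear step is a form of the method of Liu, Takahashi and Tucsnak \cite{LTT}, viewed as a time iteration as in Marbach \cite{Marbach}; see also \cite{XZ}.

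What we have not seen elsewhere is Proposition \ref{prop:G}. It produces analogues of the generating functions of the flatness approach in an arbitrary domain, by applying one stationary Carleman estimate with the parameters $s_0,2s_0,3s_0,\dots$

\subsection{General setting}
We work in the complex Hilbert space $\LL:=L^2(\Omega)\times L^2(\Gamma)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The norms of $L^2(\Omega)$, $L^2(\Gamma)$ and $L^2(\omega)$ are written $\|\cdot\|_\Omega$, $\|\cdot\|_\Gamma$ and $\|\cdot\|_\omega$. For $k=1,2$, let
\[
\HH^k:=\{(u,u_\Gamma)\in H^k(\Omega)\times H^k(\Gamma):\ u|_\Gamma=u_\Gamma\}.
\]
We denote a pair by a single letter, and use on $\HH^1$ the equivalent norm
\[
\|u\|_{\HH^1}^2:=\|u\|^2+a\|\nabla u\|_\Omega^2+b\|\nabla_\Gamma u\|_\Gamma^2,
\]
where $\nabla_\Gamma$ is the tangential gradient. Functions on $\overline\Omega$ act on pairs by multiplication; in particular, $\one g$ has zero boundary component. We write
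\[
g\equiv\tilde g\quad\text{when}\quad g-\tilde g=\one(g-\tilde g),
\]
that is, when $g$ and $\tilde g$ agree both in $\Omega\setminus\omega$ and on $\Gamma$. Set $z:=1+\alpha i$ and
\[
Au:=(-a\Delta u,\ a\pnu u-b\Delta_\Gamma u),\qquad L:=\pt+zA,\qquad N(u):=c(1+\gamma i)|u|^2u.
\]
Then \eqref{eq:GL} reads $Lu+N(u)=\one h$. Hence \emph{$u$ is a controlled trajectory exactly when $Lu+N(u)\equiv0$}, and the control can be read off from $u$. On a compact interval $J$, solutions are taken in
\[
E(J):=H^1(J;\LL)\cap L^2(J;\HH^2)\cap C^0(J;\HH^1),
\]
normed by the sum of the three norms. Unless stated otherwise, constants depend only on $\Omega,\omega,a,b,c,\alpha,\gamma$, and $C$ may change from line to line.

\subsection{Main result}
The following statement is \cite[Theorem 1.1]{CMM}, without the restriction $\alpha,\gamma\neq0$ made there.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $T>0$. There is $\delta>0$ with the following property. If $(u_0,u_{\Gamma,0})\in\HH^1$ and $\|(u_0,u_{\Gamma,0})\|_{\HH^1}\leq\delta$, then for some $h\in L^2(\omega\times(0,T))$ system \eqref{eq:GL} has a unique solution in $E([0,T])$, and this solution satisfies
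\[
u(\cdot,T)=0\ \text{ in }\Omega,\qquad u_\Gamma(\cdot,T)=0\ \text{ on }\Gamma.
\]
\end{theorem}

The idea is to multiply the free linear solution by a cut-off in time and to remove the resulting error $f$ outside $\omega$. Formally,
\[
L^{-1}f=(zA)^{-1}f-(zA)^{-2}\pt f+(zA)^{-3}\pt^2f-\cdots,
\]
and each term vanishes outside the time support of $f$. With true inverses this series diverges in general. But we only need to invert $A$ outside $\omega$, and with this freedom $A^{-k}$ can be replaced by an operator of norm at most $C^k(k!)^{-3/2}$. Since $3/2>1$, the series then converges for a suitable compactly supported $f$.

Section \ref{sec:wp} collects the facts on well-posedness that we need. Section \ref{sec:carleman} proves the stationary Carleman estimate, Section \ref{sec:linear} constructs the series, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. No controllability result or Carleman estimate is quoted from elsewhere.

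\section{Existence and uniqueness of solutions}\label{sec:wp}
The material of this section is standard (compare \cite{MMS,CMM}). We include proofs because $\Gamma$ is only $C^2$ and because the constants must be uniform on short time intervals.

\subsection{Linear problem}

\begin{proposition}\label{prop:A}
The operator $A$, with domain $\HH^2$, is self-adjoint and nonnegative in $\LL$. The norm $\|u\|+\|Au\|$ is equivalent to that of $\HH^2$.
\end{proposition}

\begin{proof}
The form $a\|\nabla u\|_\Omega^2+b\|\nabla_\Gamma u\|_\Gamma^2$ on $\HH^1$ is closed and densely defined. By Green's formula, its self-adjoint operator $\tilde A$ extends $A$. Conversely, let $\tilde Au=(g,g_\Gamma)$. Then $-a\Delta u=g$, so $\pnu u\in H^{-1/2}(\Gamma)$, and
\[
-b\Delta_\Gamma u_\Gamma=g_\Gamma-a\pnu u.
\]
The operator $(1-\Delta_\Gamma)^{-1}$ maps $H^{-1}(\Gamma)$ to $H^1(\Gamma)$ and $L^2(\Gamma)$ to $H^2(\Gamma)$. By interpolation, $u_\Gamma\in H^{3/2}(\Gamma)$. Regularity for the Dirichlet problem in a $C^2$ domain \cite[Chapter 2]{Grisvard} gives $u\in H^2(\Omega)$. Hence $\pnu u\in L^2(\Gamma)$ and $u_\Gamma\in H^2(\Gamma)$. Thus $\tilde A=A$, and the norms are equivalent by the open mapping theorem.
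\end{proof}

\begin{proposition}\label{prop:linear}
Let $J=[t_0,t_1]$, $y_0\in\HH^1$ and $f\in L^2(J;\LL)$. There is a unique $y\in E(J)$ with $Ly=f$ and $y(t_0)=y_0$. It satisfies
\[
\|y\|_{E(J)}\leq C\big(\|y_0\|_{\HH^1}+\|f\|_{L^2(J;\LL)}\big),
\]
where $C$ depends on $J$ only through an upper bound for its length.
\end{proposition}

\begin{proof}
As $\HH^1$ embeds compactly in $\LL$, there is an orthonormal basis of eigenvectors of $A$. In this basis the problem is a family of scalar differential equations, which gives uniqueness. For data with finitely many modes, pair the equation with $y+Ay$ and take real parts. Since $\Re z=1$,
\[
\frac{d}{dt}\|y\|_{\HH^1}^2+\|Ay\|^2\leq2\|f\|^2+\|y\|^2.
\]
Gronwall's lemma and $\pt y=f-zAy$ give the estimate. General data follow by density.
\end{proof}

\subsection{Nonlinear problem}

\begin{proposition}\label{prop:nonlinear}
Let $d\in\{2,3\}$.
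\begin{itemize}
\item[(a)] For given data, \eqref{eq:GL} has at most one solution in $E([0,T])$.
\item[(b)] There is $\varepsilon>0$ such that, if $J=[t_0,t_1]$ has length at most $1$ and $r:=\|y\|_{E(J)}\leq\varepsilon$, then some $u\in E(J)$ satisfies
\[
Lu+N(u)=Ly,\qquad u(t_0)=y(t_0),\qquad\|u-y\|_{E(J)}\leq\frac{r^3}{2\varepsilon^2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
The embedding $H^1\hookrightarrow L^6$ holds on $\Omega$ and on $\Gamma$. By H\"older's inequality,
\begin{align}\label{eq:N}
\|N(u)-N(v)\|\leq C\big(\|u\|_{\HH^1}^2+\|v\|_{\HH^1}^2\big)\|u-v\|_{\HH^1}.
\end{align}
If $u,v$ are two solutions, \eqref{eq:N} and Proposition \ref{prop:linear} give $\|(u-v)(t)\|_{\HH^1}^2\leq C_{u,v,T}\int_0^t\|u-v\|_{\HH^1}^2$. This proves (a).

For (b), put $\mathcal F(u):=y-w$, where $Lw=N(u)$ and $w(t_0)=0$. By the same two estimates, $\mathcal F$ is $Dr^2$-Lipschitz on the ball $\|u\|_{E(J)}\leq2r$, with $D>0$ independent of $J$ and $y$. Choose $\varepsilon^2=1/(4D)$, so that $Dr^2\leq1/4$. Since $\mathcal F(0)=y$, on this ball we have
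\[
\|\mathcal F(u)-y\|_{E(J)}\leq2Dr^3=\frac{r^3}{2\varepsilon^2}\leq\frac r2.
\]
So $\mathcal F$ is a contraction of the ball into itself, and $u$ is its fixed point.
\end{proof}

\section{A Carleman estimate for the stationary operator with dynamic boundary conditions}\label{sec:carleman}
We first fix the weight. We identify symmetric matrices with bilinear forms, and $\nabla^2$ denotes the Hessian.

\begin{lemma}\label{lem:weight}
There are real functions $\varphi\in C^2(\overline\Omega)$ and $m\in C^0(\overline\Omega)$ such that:
\begin{itemize}
\item[(a)] $\varphi\geq1$ in $\Omega$, while on $\Gamma$ we have $\varphi=1$ and $\nabla\varphi=-\beta\nu$ with $\beta>0$;
\item[(b)] $2\nabla^2\varphi+m\,\Id$ is positive definite on $\overline\Omega$;
\item[(c)] $(2\nabla^2\varphi-m\,\Id)(\nabla\varphi,\nabla\varphi)>0$ on $\overline\Omega\setminus\omega$;
\item[(d)] $q:=\Delta\varphi+m$ is a polynomial.
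\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Lemma 1.1]{FI}, there is $\eta\in C^2(\overline\Omega)$ with $\eta>0$ in $\Omega$, $\eta=0$ on $\Gamma$ and $\nabla\eta\neq0$ on $\overline\Omega\setminus\omega$. We recall the construction. Take $\eta_1\in C^2(\overline\Omega)$, positive in $\Omega$ and equal near $\Gamma$ to the distance to $\Gamma$. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near the critical set of $\eta_1$. By Sard's theorem, $\nabla\eta_1$ has arbitrarily small regular values $\xi\in\R^d$. For such a small $\xi$, the function $\eta_1-\zeta\,\xi\cdot x$ is positive in $\Omega$ and its critical points are nondegenerate, hence finite in number. As $\Omega$ is connected, a diffeomorphism equal to the identity near $\Gamma$ moves them into $\omega$. This gives $\eta$.

Fix $\kappa>2\max|\nabla^2\eta|$ (operator norm), and then $\lambda>0$ with $\lambda|\nabla\eta|^2>\kappa$ on $\overline\Omega\setminus\omega$. Put $\varphi:=e^{\lambda\eta}$ and $m:=\kappa\lambda\varphi$. Then (a) holds. From $\nabla^2\varphi=\lambda\varphi(\nabla^2\eta+\lambda\nabla\eta\otimes\nabla\eta)$ we obtain (b) and
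\[
(2\nabla^2\varphi-m\,\Id)(\nabla\varphi,\nabla\varphi)\geq2\lambda\varphi|\nabla\varphi|^2(\lambda|\nabla\eta|^2-\kappa),
\]
which gives (c). Both (b) and (c) are strict inequalities on compact sets, so they survive a uniformly small change of $m$. By the Weierstrass theorem, such a change achieves (d).
\end{proof}

\begin{theorem}\label{thm:carleman}
There are $C>0$ and $s_0\geq1$ such that, for all $s\geq s_0$ and $v\in\HH^2$,
\begin{align}\label{eq:carleman}
\|e^{s\varphi}v\|^2\leq C\big(s^{-3}\|e^{s\varphi}Av\|^2+\|e^{s\varphi}v\|_\omega^2\big).
\end{align}
\end{theorem}

\begin{proof}
Since $A$ has real coefficients, we may assume that $v$ is real. Put
\[
w:=e^{s\varphi}v,\qquad f:=e^{s\varphi}\Delta v,\qquad f_\Gamma:=e^{s\varphi}(a\pnu v-b\Delta_\Gamma v),
\]
so that $e^{s\varphi}Av=(-af,f_\Gamma)$.

\step{1} \emph{An identity.} Let $P_1:=\Delta w+s^2|\nabla\varphi|^2w$ and $P_2:=-2\nabla\varphi\cdot\nabla w-qw$. Expanding $f=e^{s\varphi}\Delta(e^{-s\varphi}w)$ gives $P_1+sP_2=f-smw$. Therefore
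\begin{align}\label{eq:upper}
4s\int_\Omega P_1P_2\,dx\leq\|P_1+sP_2\|_\Omega^2\leq2\|f\|_\Omega^2+Cs^2\|w\|_\Omega^2.
\end{align}
For $w\in C^2(\overline\Omega)$, the product $P_1P_2$ is the sum of the three terms
\begin{align*}
-2\Delta w\,\nabla\varphi\cdot\nabla w&=\dv\big(|\nabla w|^2\nabla\varphi-2(\nabla\varphi\cdot\nabla w)\nabla w\big)+(2\nabla^2\varphi-\Delta\varphi\,\Id)(\nabla w,\nabla w),\\
-qw\Delta w&=-\dv(qw\nabla w)+q|\nabla w|^2+w\nabla q\cdot\nabla w,\\
s^2|\nabla\varphi|^2wP_2&=-s^2\dv\big(|\nabla\varphi|^2w^2\nabla\varphi\big)+s^2(2\nabla^2\varphi-m\,\Id)(\nabla\varphi,\nabla\varphi)\,w^2.
\end{align*}
On $\Gamma$ we have $\nabla\varphi=-\beta\nu$ and $|\nabla w|^2=|\pnu w|^2+|\nabla_\Gamma w|^2$. The divergence theorem thus gives $\int_\Omega P_1P_2\,dx=I_\Omega+I_\Gamma$, where
\begin{align*}
I_\Omega&:=\int_\Omega\Big((2\nabla^2\varphi+m\,\Id)(\nabla w,\nabla w)+s^2(2\nabla^2\varphi-m\,\Id)(\nabla\varphi,\nabla\varphi)\,w^2+w\nabla q\cdot\nabla w\Big)dx,\\
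I_\Gamma&:=\int_\Gamma\Big(\beta|\pnu w|^2+s^2\beta^3w^2-\beta|\nabla_\Gamma w|^2-qw\,\pnu w\Big)dS.
\end{align*}
By density, this equality holds for all real $w\in H^2(\Omega)$. Below, $\sigma>0$ is a small constant independent of $s$, and $s$ is large.

\step{2} \emph{The interior term.} By Lemma \ref{lem:weight}(b), (c) and Young's inequality,
\begin{align*}
I_\Omega&\geq2\sigma\big(\|\nabla w\|_\Omega^2+s^2\|w\|_\Omega^2\big)-Cs^2\|w\|_\omega^2-C\|w\|_\Omega\|\nabla w\|_\Omega\\
&\geq\sigma s^2\|w\|_\Omega^2-Cs^2\|w\|_\omega^2.
\end{align*}

\step{3} \emph{The boundary term.} Since $\varphi$ is constant on $\Gamma$, we have $f_\Gamma=a\pnu w+as\beta w-b\Delta_\Gamma w$. Multiply by $w$, integrate over $\Gamma$, and discard the nonnegative term $as\beta w^2$:
\[
b\|\nabla_\Gamma w\|_\Gamma^2\leq\big(\|f_\Gamma\|_\Gamma+a\|\pnu w\|_\Gamma\big)\|w\|_\Gamma.
\]
The tangential gradient is thus a lower order term. As $\min_\Gamma\beta>0$, Young's inequality yields
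\begin{align*}
I_\Gamma&\geq2\sigma\big(\|\pnu w\|_\Gamma^2+s^2\|w\|_\Gamma^2\big)-C\big(\|f_\Gamma\|_\Gamma+\|\pnu w\|_\Gamma\big)\|w\|_\Gamma\\
&\geq\sigma s^2\|w\|_\Gamma^2-s^{-1}\|f_\Gamma\|_\Gamma^2.
\end{align*}
Inserting both lower bounds in \eqref{eq:upper}, we find
\[
4\sigma s^3\|w\|^2\leq2\|f\|_\Omega^2+4\|f_\Gamma\|_\Gamma^2+Cs^3\|w\|_\omega^2+Cs^2\|w\|_\Omega^2.
\]
For large $s$ the last term is absorbed by the left-hand side, and \eqref{eq:carleman} follows.
\end{proof}

\section{Null controllability of the linear system}\label{sec:linear}

\subsection{Inverting the operator outside the control region}
For $s\geq0$ and $g\in\LL$, put $|g|_s:=\|e^{-s\varphi}g\|$. Since $\varphi>0$, this norm is nonincreasing in $s$, and $|g|_0=\|g\|$. The next lemma is the dual form of \eqref{eq:carleman}.

\begin{lemma}\label{lem:R}
For each $s\geq s_0$ there is a linear map $R_s:\LL\to\HH^2$ such that
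\[
AR_sg\equiv g,\qquad s^{3/2}|R_sg|_s+|AR_sg|_s\leq C|g|_s,
\]
with $C$ independent of $s$.
\end{lemma}

\begin{proof}
For $p,v\in\HH^2$, set $[p,v]:=s^{-3}\langle e^{2s\varphi}Ap,Av\rangle+\langle e^{2s\varphi}\one p,v\rangle$. By \eqref{eq:carleman} and Proposition \ref{prop:A}, this scalar product makes $\HH^2$ a Hilbert space, and
\[
|\langle g,v\rangle|\leq|g|_s\|e^{s\varphi}v\|\leq C|g|_s[v,v]^{1/2}.
\]
The Riesz theorem gives $p\in\HH^2$, linear in $g$, with $[p,v]=\langle g,v\rangle$ for all $v\in\HH^2$ and $[p,p]\leq C|g|_s^2$. Put $y:=s^{-3}e^{2s\varphi}Ap$ and $h:=e^{2s\varphi}\one p$. Then
\[
\langle y,Av\rangle=\langle g-h,v\rangle\quad\forall v\in\HH^2,\qquad s^3|y|_s^2+|h|_s^2=[p,p]\leq C|g|_s^2.
\]
Since $A$ is self-adjoint, $y\in\HH^2$ and $Ay=g-h\equiv g$. Take $R_sg:=y$.
\end{proof}

\begin{proposition}\label{prop:G}
Define $G_0:=\Id$ and $G_k:=R_{ks_0}G_{k-1}$ for $k\geq1$. Then, for all $k\geq1$ and $g\in\LL$,
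\begin{align}\label{eq:G}
AG_kg\equiv G_{k-1}g,\qquad\|G_kg\|_{\HH^2}\leq C^k(k!)^{-3/2}\|g\|.
\end{align}
\end{proposition}

\begin{proof}
The first relation is immediate. By Lemma \ref{lem:R} and the monotonicity of the norms,
\[
k^{3/2}|G_kg|_{ks_0}+|AG_kg|_{ks_0}\leq C|G_{k-1}g|_{ks_0}\leq C|G_{k-1}g|_{(k-1)s_0}.
\]
By induction, the left-hand side is at most $C^k((k-1)!)^{-3/2}\|g\|$. To conclude, use $k^{3/2}\leq2^k$ and $\|\cdot\|\leq e^{ks_0\max\varphi}|\cdot|_{ks_0}$.
\end{proof}

\subsection{Construction of the controlled trajectory}
We need a bump function of Gevrey order strictly between $1$ and $3/2$. Recall \cite[Theorem 1.3.5]{Hormander}: if $\ell_0\geq\ell_1\geq\dots>0$ have finite sum $\ell$, there is a smooth function supported in $[0,\ell]$, with integral $1$, whose $j$-th derivative is bounded by $2^j/(\ell_0\cdots\ell_j)$ for every $j\geq0$. Take $\ell_j$ proportional to $(j+1)^{-5/4}$ with $\ell=1/2$, and translate. This gives $\theta\in C^\infty(\R)$ with
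\begin{align}\label{eq:theta}
\operatorname{supp}\theta\subset[1/2,1],\qquad\int_\R\theta=1,\qquad|\theta^{(j)}|\leq C^{j+1}(j!)^{5/4}\quad(j\geq0).
\end{align}

\begin{proposition}\label{prop:null}
There is $M>0$ such that, for all $\tau\in(0,1]$ and $y_0\in\HH^1$, some $y\in E([0,\tau])$ satisfies
\[
Ly\equiv0,\qquad y(0)=y_0,\qquad y(\tau)=0,\qquad\|y\|_{E([0,\tau])}\leq e^{M/\tau^4}\|y_0\|_{\HH^1}.
\]
\end{proposition}

\begin{proof}
Write $E=E([0,\tau])$ and $\chi(t):=\int_{t/\tau}^\infty\theta$. Define
\[
Y_0:=\chi\,e^{-tzA}y_0,\qquad f:=LY_0=\chi'\,e^{-tzA}y_0,\qquad Y_k:=(-z)^{-k}G_k\,\pt^{k-1}f\quad(k\geq1).
\]
We show that $y:=\sum_{k\geq0}Y_k$ has the required properties.

\step{1} \emph{Convergence.} By the spectral theorem, for $t>0$ the operator $\pt^je^{-tzA}$ has norm in $\LL$ at most
\[
|z|^j\sup_{\mu\geq0}\mu^je^{-t\mu}\leq(|z|/t)^jj!.
\]
Since $\chi'(t)=-\tau^{-1}\theta(t/\tau)$ is supported in $[\tau/2,\tau]$, the function $f$ is smooth with values in $\LL$. Leibniz's rule, \eqref{eq:theta} and $j!(k-j)!\leq k!$ give
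\[
\|\pt^kf(t)\|\leq\sum_{j=0}^k\binom kj\Big(\frac C\tau\Big)^{j+1}(j!)^{5/4}\Big(\frac{2|z|}\tau\Big)^{k-j}(k-j)!\,\|y_0\|\leq\Big(\frac C\tau\Big)^{k+1}(k!)^{5/4}\|y_0\|.
\]
Together with \eqref{eq:G}, this bounds $Y_k$ in $C^1([0,\tau];\HH^2)$ for $k\geq1$. Proposition \ref{prop:linear} bounds $Y_0$. Hence, for a constant $C_0$ and all $k\geq0$,
\[
\|Y_k\|_E\leq x^{k+1}(k!)^{-1/4}\|y_0\|_{\HH^1},\qquad x:=C_0/\tau.
\]
Now $x^k(k!)^{-1/4}=2^{-k}\big((2x)^{4k}/k!\big)^{1/4}\leq2^{-k}e^{4x^4}$. So the series converges in $E$, and
\[
\|y\|_E\leq2xe^{4x^4}\|y_0\|_{\HH^1}\leq e^{M/\tau^4}\|y_0\|_{\HH^1}.
\]

\step{2} \emph{The equation.} By \eqref{eq:G}, we have $zAY_1\equiv-f$ and $zAY_k\equiv-\pt Y_{k-1}$ for $k\geq2$. The sum therefore telescopes:
\[
L(Y_0+\dots+Y_n)\equiv\pt Y_n\qquad(n\geq1).
\]
Letting $n\to\infty$ in $L^2(0,\tau;\LL)$ gives $Ly\equiv0$. Finally, all derivatives of $f$ vanish at $t=0$ and $t=\tau$. Thus $y(0)=Y_0(0)=y_0$ and $y(\tau)=Y_0(\tau)=0$.
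\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We may assume $T\leq1$, since a trajectory that has reached zero stays there with $h=0$. Divide $[0,T)$ into consecutive intervals $J_k=[t_k,t_{k+1}]$, $k\geq0$, with $t_0=0$ and lengths
\[
\tau_k:=(1-2^{-1/4})\,2^{-k/4}\,T.
\]
The constants $K_k:=e^{M/\tau_k^4}\geq1$ of Proposition \ref{prop:null} then satisfy $K_{k+1}=K_k^2$. With $\varepsilon$ from Proposition \ref{prop:nonlinear}, put
\[
\delta:=\varepsilon K_0^{-3}.
\]

Start from $u(0)=(u_0,u_{\Gamma,0})$. We construct $u$ on one interval after another, keeping track of
\[
\rho_k:=K_k^3\,\|u(t_k)\|_{\HH^1}.
\]
By assumption, $\rho_0\leq\varepsilon$. Suppose that $u$ is defined up to time $t_k$ and that $\rho_k\leq\varepsilon$. Proposition \ref{prop:null}, translated in time, gives $y\in E(J_k)$ with
\[
Ly\equiv0,\qquad y(t_k)=u(t_k),\qquad y(t_{k+1})=0,\qquad\|y\|_{E(J_k)}\leq K_k^{-2}\rho_k\leq\varepsilon.
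\]
Proposition \ref{prop:nonlinear}(b) then continues $u$ to $J_k$, with $Lu+N(u)=Ly\equiv0$ and
\[
\|u-y\|_{E(J_k)}\leq\frac{K_k^{-6}\rho_k^3}{2\varepsilon^2}\leq\frac12K_{k+1}^{-3}\,\rho_k.
\]
Since $y(t_{k+1})=0$, it follows that
\[
\rho_{k+1}\leq\rho_k/2,\qquad\|u\|_{E(J_k)}\leq2\rho_k.
\]
The induction continues, and $\|u\|_{E(J_k)}\leq2^{1-k}\rho_0$ for all $k$.

The pieces match at the times $t_k$, and their norms are summable. Setting $u(T):=0$, we therefore obtain $u\in E([0,T])$. The function $Lu+N(u)$ belongs to $L^2(0,T;\LL)$ and vanishes in $\Omega\setminus\omega$ and on $\Gamma$. It thus equals $\one h$ for some $h\in L^2(\omega\times(0,T))$. So $u$ solves \eqref{eq:GL} with this control and vanishes at time $T$. It is the only solution by Proposition \ref{prop:nonlinear}(a). \qed

\begin{remark}
For $T\leq1$, the proof gives $\delta\geq e^{-C/T^4}$ and $\|h\|_{L^2(\omega\times(0,T))}\leq e^{C/T^4}\|(u_0,u_{\Gamma,0})\|_{\HH^1}$. The exponent $4$ comes from the Gevrey order in \eqref{eq:theta} and is not optimal. The series uses the fact that the linear part does not depend on time. It does not recover the parabolic Carleman estimate of \cite{CMM}, which has uses beyond Theorem \ref{thm:main}.
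\end{remark}

\begin{thebibliography}{99}

\bibitem{Buffe} R. Buffe. Stabilization of the wave equation with Ventcel boundary condition. \emph{J. Math. Pures Appl.}, 108:207--259, 2017.

\bibitem{CMM} N. Carre\~no, A. Mercado, and R. Morales. Local null controllability of a cubic Ginzburg-Landau equation with dynamic boundary conditions. arXiv:2301.03429, 2023.

\bibitem{CM} S. E. Chorfi and L. Maniar. Controllability and inverse problems for parabolic systems with dynamic boundary conditions. arXiv:2409.10302, 2024.

\bibitem{Fu} X. Fu. Null controllability for the parabolic equation with a complex principal part. \emph{J. Funct. Anal.}, 257:1333--1354, 2009.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov. \emph{Controllability of Evolution Equations}. Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{Grisvard} P. Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

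\bibitem{Hormander} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, second edition, 1990.

\bibitem{Jones} B. F. Jones, Jr. A fundamental solution for the heat equation which is supported in a strip. \emph{J. Math. Anal. Appl.}, 60:314--324, 1977.

\bibitem{LR} G. Lebeau and L. Robbiano. Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations}, 20:335--356, 1995.

\bibitem{LT} W. Littman and S. Taylor. The heat and Schr\"odinger equations: boundary control with one shot. \emph{Contemp. Math.}, 426:293--305, 2007.

\bibitem{LTT} Y. Liu, T. Takahashi, and M. Tucsnak. Single input controllability of a simplified fluid-structure interaction model. \emph{ESAIM Control Optim. Calc. Var.}, 19:20--42, 2013.

\bibitem{MMS} L. Maniar, M. Meyries, and R. Schnaubelt. Null controllability for parabolic equations with dynamic boundary conditions. \emph{Evol. Equ. Control Theory}, 6:381--407, 2017.

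\bibitem{MOZ} L. Maniar, O. Oukdach, and W. Zouhair. Lebeau-Robbiano inequality for heat equation with dynamic boundary conditions and optimal null controllability. \emph{Differ. Equ. Dyn. Syst.}, 2023.

\bibitem{Marbach} F. Marbach. Time-iteration methods for controllability. arXiv:2602.19272, 2026.

\bibitem{MRR14} P. Martin, L. Rosier, and P. Rouchon. Null controllability of the heat equation using flatness. \emph{Automatica}, 50:3067--3076, 2014.

\bibitem{MRR16} P. Martin, L. Rosier, and P. Rouchon. Null controllability of one-dimensional parabolic equations by the flatness approach. \emph{SIAM J. Control Optim.}, 54:198--220, 2016.

\bibitem{RZ} L. Rosier and B.-Y. Zhang. Null controllability of the complex Ginzburg-Landau equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:649--673, 2009.

\bibitem{XZ} Y. Xiao and C. Zhang. Null controllability on measurable sets for the complex cubic Ginzburg-Landau equation. arXiv:2609.29008, 2026.

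\end{thebibliography}
\end{document}
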